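\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\conv}{conv}

\title{Weighted Completion Time Beyond the Configuration-LP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best known algorithms for minimizing weighted completion time on unrelated machines are analyzed against the Configuration-LP or a weaker relaxation. Kalaitzis, Svensson and Tarnawski showed that the integrality gap of this LP is at least $13/12$, and at most $(1+\sqrt2)/2\approx1.207$ when Smith ratios are uniform. The worst case of their rounding has only two kinds of jobs, large and tiny.

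We show that on such instances the Configuration-LP does not give the best polynomial-time guarantee. Its integrality gap exceeds $1.148$, a bound that also limits every rounding of it for the general problem. Yet we give an algorithm whose ratio tends to $(2+\sqrt2)/3<1.139$ as the two weights move apart. The algorithm uses online learning to find a fractional solution that obeys exchange inequalities valid for integral schedules. We also prove that the same instances are NP-hard to approximate within any factor below $33/32$. The approximability of the general problem remains open.
\end{abstract}

\section{Introduction}

In the problem $R||\sum w_jC_j$ there are $n$ jobs and a set $\M$ of $m$ machines. Job $j$ has weight $w_j$ and takes time $p_{ij}$ on machine $i$. Each job must be run on one machine without interruption, and we minimize $\sum_j w_jC_j$, where $C_j$ is the time at which $j$ finishes. The problem is APX-hard~\cite{HSW}, and determining its approximability is a well-known open question~\cite{SW}.

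For many years the best ratio was $3/2$, obtained by independent rounding~\cite{Sku,SS}. Bansal, Srinivasan and Svensson~\cite{BSS} broke this barrier. Stronger forms of negative correlation then gave $1.488$~\cite{IS}, $1.45$~\cite{IL} and $1.4$~\cite{Har}. Li~\cite{Li} reached $1.36$ by iterative rounding, and Tong and Xu~\cite{TX} sharpened his analysis to $1.3168$.

Kalaitzis, Svensson and Tarnawski~\cite{KST} studied \emph{uniform} instances, where all jobs eligible on a machine have the same Smith ratio $w_j/p_{ij}$. That is, $p_{ij}\in\{s_iw_j,\infty\}$ for some $s_i>0$. They proved that the Shmoys--Tardos rounding~\cite{ST} has ratio exactly
\[
\rho=\frac{1+\sqrt2}{2},
\]
a constant that goes back to Kawaguchi and Kyan~\cite{KK}. Feng, Hu and Li~\cite{FHL} later simplified the proof.

Each of these guarantees is proved against a relaxation that treats the machines separately and links them only through the fractional assignment of jobs. The strongest such relaxation is the Configuration-LP~\cite{SvW}. The best lower bound on its integrality gap that we know of is $13/12$, again from~\cite{KST}. This leaves two questions. How far can rounding the Configuration-LP take us? And is its gap the true limit for polynomial-time algorithms?

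\subsection{Our results}

A \emph{two-weight instance with ratio $\gamma$} is a uniform instance in which every job is \emph{small}, with weight $1$, or \emph{large}, with weight $\gamma$. The numbers $s_i$ and the eligibility constraints are arbitrary. For large $\gamma$ this is the analogue of the $(1,\eps)$ instances studied for makespan~\cite{CKL}. It contains the tight example of~\cite{KST}, and to our knowledge $\rho$ is the best published guarantee for it.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given $\eps\in(0,1)$ and a two-weight instance with ratio $\gamma\ge3$, returns a schedule of expected cost at most
\[
\Bigl(\frac{2+\sqrt2}{3}+\frac3\gamma+\eps\Bigr)\OPT .
\]
Its running time is polynomial in the input size and $1/\eps$.
\end{theorem}

Since $(2+\sqrt2)/3=\frac13+\frac23\rho$, the algorithm removes a third of the loss of Shmoys--Tardos rounding. As we show below, no rounding analyzed against the Configuration-LP can do this.

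The loss in~\cite{KST} arises because a machine receives the same load of small jobs whether or not it receives a large job. We place the large jobs first and then place the small jobs optimally. The cost of the second step is supermodular in the numbers of large jobs on the machines. So pipage rounding~\cite{AS,CCPV} does at least as well as if every machine flipped its own coin to decide on one extra large job.

To bound the cost under independent coins, we compare with an optimal schedule. One machine redraws its coin, and half of the small jobs that it should gain or lose are moved along alternating paths. Summing over the machines gives an inequality that holds for integral schedules and is linear in the distributions of configurations. A fractional solution satisfying the inequality that it generates can be rounded well. We find one, on average, by online linear optimization.

Adding constraints when rounding fails is the round-or-cut idea of~\cite{CFLP,ASS}. Optimizing an auxiliary potential in place of the cost comes from non-oblivious local search; see for example~\cite{FW}. The supermodularity is an instance of the substitutes property of network flows~\cite{GP}.

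\subsection{Lower Bounds and Hardness}

Our second result limits every algorithm for $R||\sum w_jC_j$ that is analyzed against the Configuration-LP or a weaker relaxation.

\begin{theorem}\label{thm:gap}
The integrality gap of the Configuration-LP is at least $1379/1201>1.148$. This holds already for two-weight instances with twelve machines and arbitrarily large ratio $\gamma$.
\end{theorem}

For uniform instances the gap therefore lies between $1.148$ and $1.208$. The example gives each machine a private partner that shares its small jobs. A similar device appears in gap instances for budgeted allocation~\cite{KMNPS} and Nash social welfare~\cite{BFHLZ}. The example uses two values of $s_i$, so it does not improve the bound $13/12$ for the case $s_i\equiv1$.

The class covered by Theorem~\ref{thm:main} is itself hard to approximate. APX-hardness of the general problem was known~\cite{HSW,Sku}, but we are not aware of a published constant of comparable size.

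\begin{theorem}\label{thm:hard}
For all constants $\eps>0$ and $\gamma_0$, it is NP-hard to approximate two-weight instances with ratio at least $\gamma_0$ within $33/32-\eps$, even when $s_i=1$ for all $i$.
\end{theorem}

\begin{corollary}
On two-weight instances with $\gamma\ge10^4$, ratio $1.031$ is NP-hard to achieve, ratio $1.139$ is achievable in randomized polynomial time, and the Configuration-LP has integrality gap greater than $1.148$.
\end{corollary}

These results do not settle the approximability of $R||\sum w_jC_j$. Both lower bounds apply to the general problem, but the algorithm needs two well-separated weights and does not improve the worst-case ratio for arbitrary instances. With more weights, a job can be large on one machine and small on another, and our two-stage argument no longer applies.

\subsection{Outline}

Section~\ref{sec:lp} recalls the Configuration-LP and defines the polytope that we search. Section~\ref{sec:alg} gives the algorithm and Section~\ref{sec:analysis} analyzes it. Sections~\ref{sec:gap} and~\ref{sec:hard} prove Theorems~\ref{thm:gap} and~\ref{thm:hard}.

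\section{The Configuration-LP}\label{sec:lp}

In a uniform instance the order of jobs on a machine does not affect the cost. With $a_i=s_i/2$, a set $C$ of eligible jobs costs
\[
\cost_i(C)=a_i\Bigl(\bigl(\textstyle\sum_{j\in C}w_j\bigr)^2+\sum_{j\in C}w_j^2\Bigr)
\]
on machine $i$. The Configuration-LP chooses, for each machine, a probability distribution over sets of eligible jobs. For each job, the probabilities that the machines choose it must sum to $1$. The objective is the total expected cost.

From here until Section~\ref{sec:gap}, fix a two-weight instance with ratio $\gamma\ge3$. If machine $i$ runs $k$ large and $\ell$ small jobs, its cost is $a_i\,c(k,\ell)$, where
\[
c(k,\ell)=(\gamma k+\ell)^2+\gamma^2k+\ell .
\]
We first compute $U$ with $\OPT\le U\le2\,\OPT$, for example by~\cite{Sku}. We make every pair $(i,j)$ with $p_{ij}w_j>U$ ineligible, which does not change $\OPT$. We discard machines with no eligible job.

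Let $\cK\subseteq\mathbb Z^{\M}$ be the set of count vectors of assignments of the large jobs to eligible machines. Define $\cL$ in the same way for the small jobs. For any $k\in\mathbb Z_{\ge0}^{\M}$, whether or not it lies in $\cK$, let
\[
G(k)=\min_{\ell\in\cL}\ \sum_i a_i\,c(k_i,\ell_i).
\]
This is a convex-cost flow problem and can be solved in polynomial time. Clearly $\OPT=\min_{k\in\cK}G(k)$.

A \emph{type} of machine $i$ is a pair $(k,\ell)$ of nonnegative integers that are at most its numbers of eligible large and small jobs, respectively. Let $y=(y_i)_{i\in\M}$, where $y_i$ is a distribution on the types of $i$, and write $(K_i,L_i)$ for a sample from $y_i$. Define
\[
P=\bigl\{\,y:\ (\E K_i)_{i\in\M}\in\conv\cK\,\bigr\}.
\]
The condition says that some fractional assignment of the large jobs has machine totals $\E K_i$. Hence $P$ has a linear description of polynomial size, using auxiliary variables. Every solution of the Configuration-LP gives a point of $P$. We fix an optimal schedule, with count vectors $k^*,\ell^*$, and let $y^*\in P$ be its indicator vector.

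\section{The Algorithm}\label{sec:alg}

Put
\[
\alpha_0=\frac{2+\sqrt2}{3},\qquad \alpha=\alpha_0+\frac3\gamma .
\]
Each round of the algorithm takes a point $y\in P$ and produces a random vector $\lambda$ of penalties, one for each machine and type. We describe this step first.

\paragraph{The potential of a machine.}
Fix a machine and drop its index. From its distribution define
\[
\bar k=\E K,\quad \bar\ell=\E L,\quad V=\Var L,\quad
\mu=\gamma\bar k+\bar\ell,\quad b=\lfloor\bar k\rfloor,\quad f=\bar k-b .
\]
We think of the machine as receiving $b+z$ large jobs, where the \emph{coin} $z\in\{0,1\}$ has mean $f$.

Choose $\zeta:\mathbb Z_{\ge0}\to[0,1]$ that equals $1$ below some threshold, equals $0$ above it, and satisfies $\E\zeta(L)=f$. If $f=0$, take $\zeta\equiv0$. Let
\[
\kappa=\gamma\Cov(\zeta(L),L).
\]
The function $\zeta$ puts mass $f$ on the smallest values of $L$. Therefore $\kappa$ is the minimum of $\gamma\Cov(Z,L)$ over all $\{0,1\}$-valued $Z$ with mean $f$ that are jointly distributed with $(K,L)$. In particular $\kappa\le0$.

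Next set
\[
(\eta,\beta)=
\begin{cases}
(1,\,0)&\text{if }\bar\ell\le\gamma/8,\\
(3/\gamma,\ \gamma/12)&\text{otherwise.}
\end{cases}
\]
In both cases $0<\eta\le1$ and
\begin{equation}\label{eq:abs}
|d|\le\eta d^2+\beta\qquad\text{for every integer }d .
\end{equation}
For a coin $z$ and two counts $\ell,\ell'$ of small jobs, abbreviate
\[
u=\gamma(z-f),\qquad v=\ell-\bar\ell,\qquad u'=\gamma(\zeta(\ell')-f),\qquad d=\ell'-\ell .
\]
The \emph{potential} $\psi$ and its \emph{drift} $\Gamma$ are
\begin{align*}
\psi(z,\ell)&=\frac43\,uv+\frac{2}{3-\eta}\,v^2+(2\mu+1)\,v,\\
\Gamma(z,\ell;\ell')&=\frac43\Bigl(u'v+\frac{(u'+u)d}{2}-uv\Bigr)
+\frac{2}{3-\eta}\Bigl(2vd+\frac{d^2+|d|}{2}\Bigr)+(2\mu+1)\,d .
\end{align*}

\paragraph{The penalties.}
For $z\in\{0,1\}^{\M}$ let
\[
\Psi(z)=\min_{\ell\in\cL}\ \sum_i a_i\,\psi_i(z_i,\ell_i).
\]
Each $\psi_i$ is convex in $\ell_i$, so this is again a convex-cost flow problem. Write $z^{i\to0}$ and $z^{i\to1}$ for $z$ with coordinate $i$ set to $0$ and to $1$. Define
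\[
\Delta_i(z,\theta)=\theta\,\Psi(z^{i\to1})+(1-\theta)\,\Psi(z^{i\to0})-\Psi(z).
\]
Now draw the coins $z_i$ independently with means $f_i$, and let $\ell\in\cL$ attain $\Psi(z)$. The penalty for type $(k',\ell')$ of machine $i$ is
\begin{equation}\label{eq:penalty}
\lambda_i(k',\ell')=a_i\bigl(\alpha\,c(k',\ell')-\Gamma_i(z_i,\ell_i;\ell')\bigr)+\Delta_i\bigl(z,\zeta_i(\ell')\bigr).
\end{equation}

\paragraph{The main loop.}
In Section~\ref{sec:finish} we show that all penalty vectors have Euclidean norm at most some $D=\mathrm{poly}(m,n)\cdot U$. Let $q=\lceil4D/(\eps U)\rceil$ and $T=2mq^2$.

\begin{enumerate}
\item For $t=1,\dots,T$:
\begin{enumerate}
\item Let $y^t$ minimize $\sum_{\tau<t}\langle\hat\lambda^\tau,y\rangle+qD\|y\|_2^2$ over $y\in P$.
\item Generate $\lambda^t$ from $y^t$ by~\eqref{eq:penalty}, using fresh coins. Round each entry to a multiple of $\eps U/(8m)$, with error at most $\eps U/(8m)$, to obtain $\hat\lambda^t$.
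\end{enumerate}
\item Choose $t\in\{1,\dots,T\}$ uniformly at random. Assign the large jobs by pipage rounding of $y^t$, as in Lemma~\ref{lem:pipage}. Let $k$ be the resulting count vector.
\item Assign the small jobs so as to attain $G(k)$.
\end{enumerate}

\section{Analysis}\label{sec:analysis}

For $y\in P$ let
\[
F(y)=\E\,G(b+z),
\]
where $b=(b_i)$ and the coins $z_i$ are independent with means $f_i$. Theorem~\ref{thm:main} will follow from the next statement and a standard regret bound.

\begin{theorem}\label{thm:tech}
Let $y\in P$, and let $\lambda$ be generated from $y$.
\begin{enumerate}
\item[(a)] In polynomial time one can sample an assignment of the large jobs whose count vector $k$ satisfies $\E\,G(k)\le F(y)$.
\item[(b)] For every outcome of the coins, $\langle\lambda,y^*\rangle\le\alpha\,\OPT$.
\item[(c)] $\E\,\langle\lambda,y\rangle\ge F(y)$.
\end{enumerate}
\end{theorem}

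Thus a point that is expensive to round gets a large penalty, while the optimal schedule never does. We prove the three parts in order.

\subsection{Rounding the Large Jobs}

A \emph{transfer} from machine $i$ to machine $i'$ lowers $\ell_i$ by one and raises $\ell_{i'}$ by one.

\begin{lemma}\label{lem:transfer}
For any $\ell,\ell'\in\cL$ there is a multiset of transfers that turns $\ell$ into $\ell'$ and has the following properties. Machine $i$ takes part in exactly $|\ell'_i-\ell_i|$ of the transfers, always as the source or always as the target. Applying any sub-multiset to $\ell$ gives a vector in $\cL$.
\end{lemma}

\begin{proof}
Take assignments realizing $\ell$ and $\ell'$. For each small job, draw an arc from its machine in the first to its machine in the second. At machine $i$, in-degree minus out-degree is $\ell'_i-\ell_i$. So the arcs decompose into cycles and paths, where each path leads from a machine with $\ell'_i<\ell_i$ to one with $\ell'_i>\ell_i$. Each path gives one transfer. The paths use disjoint sets of jobs, so the jobs on any subset of them can be moved together.
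\end{proof}

\begin{lemma}\label{lem:super}
For $k\in\mathbb Z_{\ge0}^{\M}$ and distinct machines $i,i'$,
\[
G(k+e_i)+G(k+e_{i'})\le G(k)+G(k+e_i+e_{i'}).
\]
\end{lemma}

\begin{proof}
Let $\ell$ attain $G(k+e_i+e_{i'})$, let $\ell'$ attain $G(k)$, and take the transfers from $\ell$ to $\ell'$. Obtain $\ell^1$ from $\ell$ by applying the transfers with target $i'$. Obtain $\ell^2$ from $\ell$ by applying all the others.

Then $\ell^1+\ell^2=\ell+\ell'$, and both vectors lie coordinatewise between $\ell$ and $\ell'$. By convexity, on every machine $h$,
\[
c(k_h,\ell^1_h)+c(k_h,\ell^2_h)\le c(k_h,\ell_h)+c(k_h,\ell'_h).
\]
Also $\ell^1_i\le\ell_i$ and $\ell^2_{i'}\le\ell_{i'}$. The cost of one more large job,
\[
c(k_h+1,x)-c(k_h,x)=2\gamma x+2\gamma^2(k_h+1),
\]
increases with $x$. Using $\ell^1$ for $k+e_i$ and $\ell^2$ for $k+e_{i'}$ now gives the claim.
\end{proof}

\begin{lemma}\label{lem:pipage}
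Part (a) of Theorem~\ref{thm:tech} holds.
\end{lemma}

\begin{proof}
For $g\in[0,1]^{\M}$ let $\tilde G(g)=\E\,G(b+z)$, where the coins are independent with means $g_i$. This function is multilinear and $\tilde G(f)=F(y)$. Its mixed second derivatives are nonnegative by Lemma~\ref{lem:super}. Hence it is concave along each direction $e_i-e_{i'}$.

Start with a fractional assignment of the large jobs whose machine totals are $b+f$, and consider the graph of its fractional edges. No job has degree one in this graph. So, unless the graph has no edges, it contains a cycle or a path between two machines of degree one. Alternately raise and lower the values along it until some edge becomes integral. Choose between the two directions at random so that the expected change is zero.

A cycle changes no machine total. A path changes the totals along some $e_i-e_{i'}$. Each of its ends has just one fractional edge, so the total of each machine $h$ stays in $[b_h,b_h+1]$. By concavity, the expected value of $\tilde G$ at the current totals minus $b$ never increases. Each step makes an edge integral, and at the end this value is $G(k)$.
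\end{proof}

\subsection{Comparing with an Optimal Schedule}

The next lemma is the only place where we use that $y^*$ is an actual schedule. It implies Theorem~\ref{thm:tech}(b) directly, by~\eqref{eq:penalty}.

\begin{lemma}\label{lem:exchange}
If $\ell$ attains $\Psi(z)$, then
\[
\sum_i\Delta_i\bigl(z,\zeta_i(\ell^*_i)\bigr)\le\sum_i a_i\,\Gamma_i(z_i,\ell_i;\ell^*_i).
\]
\end{lemma}

\begin{proof}
Fix the transfers from $\ell$ to $\ell^*$. For each machine $i$, define a random \emph{move} from the state $(z,\ell)$ as follows. Redraw coin $i$ with mean $\zeta_i(\ell^*_i)$. Independently, apply each transfer involving $i$ with probability $1/2$.

The new vector of small jobs lies in $\cL$, and $\Psi$ is a minimum over $\cL$. So $\Delta_i(z,\zeta_i(\ell_i^*))$ is at most the expected change of $\sum_h a_h\psi_h$ under move $i$. It remains to show that, for each machine $h$, the expected changes of $\psi_h$ under all the moves sum to at most $\Gamma_h(z_h,\ell_h;\ell^*_h)$. Use the abbreviations $u,v,u',d$ for machine $h$, with $\ell'=\ell^*_h$.

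Under move $h$, the new value of $u$ has mean $u'$. Independently, $v$ changes by a signed binomial variable with mean $d/2$ and second moment $(d^2+|d|)/4$. The expected changes of $uv$, $v^2$ and $v$ are therefore
\[
u'v+\frac{u'd}{2}-uv,\qquad vd+\frac{d^2+|d|}{4},\qquad \frac d2 .
\]
For $i\ne h$, let $d_i$ be the net effect on $h$ of the transfers between $i$ and $h$. These numbers have a common sign and sum to $d$. Hence $\sum_i(d_i^2+|d_i|)\le d^2+|d|$. Move $i$ leaves $u$ unchanged. Summed over $i\ne h$, the expected changes of $uv$ and $v$ are $ud/2$ and $d/2$, and that of $v^2$ is at most $vd+(d^2+|d|)/4$.

The coefficient of $v^2$ in $\psi_h$ is positive, so adding the two contributions gives the bound $\Gamma_h$.
\end{proof}

\subsection{A Single Machine}

To prove part (c), fix a machine and drop its index. Define
\[
\Lambda=\E\,c(K,L),\qquad
R=\mu^2+\gamma^2f(1-f)+\gamma^2\bar k+\bar\ell+\frac23\kappa+\frac{(1+\eta)V+\beta}{3-\eta}.
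\]
The potential was chosen so that cost plus average drift has an upper bound that does not depend on $\ell$.

\begin{lemma}\label{lem:cancel}
For every coin $z$ and every integer $\ell$,
\[
c(b+z,\ell)+\E_L\,\Gamma(z,\ell;L)\ \le\ R+\bigl(u^2-\gamma^2f(1-f)\bigr)+(2\mu+\gamma)\,u .
\]
The last two terms have mean zero when $z$ has mean $f$.
\end{lemma}

\begin{proof}
With $\ell'=L$ we have $\E u'=0$, $\E d=-v$, $\E[u'd]=\kappa$ and $\E d^2=V+v^2$. Using~\eqref{eq:abs},
\begin{align*}
\E_L\,\Gamma
&\le\frac43\Bigl(\frac\kappa2-\frac32uv\Bigr)
+\frac{2}{3-\eta}\Bigl(-2v^2+\frac{(1+\eta)(V+v^2)+\beta}{2}\Bigr)-(2\mu+1)v\\
&=\frac23\kappa+\frac{(1+\eta)V+\beta}{3-\eta}-2uv-v^2-(2\mu+1)v .
\end{align*}
On the other hand,
\[
c(b+z,\ell)=(\mu+u+v)^2+\gamma^2\bar k+\gamma u+\bar\ell+v .
\]
When we add the two, all terms containing $v$ cancel.
\end{proof}

It remains to compare $R$ with $\Lambda$. We begin with the limit in which small jobs are infinitesimal, scaled so that a large job has weight $1$.

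\begin{lemma}\label{lem:liquid}
Let $K\ge0$ be integer-valued and $X\ge0$ real-valued, both with finite support. Put $k=\E K$, $x=\E X$, $\nu=k+x$ and $f=k-\lfloor k\rfloor$. There is a $\{0,1\}$-valued $Z$ with mean $f$, jointly distributed with $(K,X)$, such that
\begin{equation}\label{eq:liquid}
\nu^2+f(1-f)+k+\frac23\Cov(Z,X)+\frac13\Var X\ \le\ \alpha_0\,\E\bigl[(K+X)^2+K\bigr].
\end{equation}
\end{lemma}

\begin{proof}
\emph{Case 1: $k<1$ and $\nu\le7/4$.}
Here $f=k$. Let $I$ be the indicator of $K\ge1$. Since $\E I\le k$, we can choose $Z\ge I$ with mean $k$. The left side of~\eqref{eq:liquid} then equals
\[
2k+\frac23(2kx+x^2)+\frac23\E[ZX]+\frac13\E X^2 .
\]
We have $K(K-1)\ge2(K-I)$ and $\E[K-I]=\E[Z-I]$. So the right side is at least
\[
\alpha_0\,\E\bigl[2K+2(Z-I)+2IX+X^2\bigr].
\]
Subtract, multiply by $3/2$, and use $\frac32\alpha_0=\rho+\frac12$. It suffices to show that
\begin{equation}\label{eq:goal}
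2(\rho-1)k-2kx-x^2+\E\,\Phi\ \ge0,
\end{equation}
where $\Phi=\rho X^2+(2\rho+1)(Z-I+IX)-ZX$.

For any $h\in[0,6/5]$ we bound $\Phi$ from below by a line of slope $2\rho h$. Write $t_+=\max(t,0)$.
\begin{itemize}
\item If $Z=0$, then $\Phi=\rho X^2\ge\rho(2hX-h^2)$.
\item If $I=1$, then $\Phi=\rho(X^2+2X)\ge\rho\bigl(2hX-(h-1)_+^2\bigr)$.
\item If $Z=1$ and $I=0$, then $\Phi=\rho X^2-X+2\rho+1\ge2\rho hX$, because $(2\rho h+1)^2/(4\rho)<3.15<2\rho+1$.
\end{itemize}
Taking expectations,
\[
\E\,\Phi\ \ge\ \rho\bigl(2hx-(1-k)h^2-k(h-1)_+^2\bigr).
\]

If $\nu\le1$, take $h=x/(1-k)\le1$. The left side of~\eqref{eq:goal} is at least
\[
\frac{\rho-1+k}{1-k}\,x^2-2kx+2(\rho-1)k .
\]
This is the quadratic that governs the worst case in~\cite{KST}. It is nonnegative because
\[
2(\rho-1)(\rho-1+k)-k(1-k)=\bigl(k-1+1/\sqrt2\bigr)^2\ge0 .
\]

If $1<\nu\le7/4$, take $h=6/5$. The left side of~\eqref{eq:goal} is at least
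\[
\bigl[\rho(2h\nu-h^2)-\nu^2\bigr]+\bigl[k^2-(2-\rho)k\bigr].
\]
The first bracket is concave in $\nu$. It equals $0.96\rho-1>0.158$ at $\nu=1$ and $2.76\rho-3.0625>0.26$ at $\nu=7/4$. The second bracket is at least $-(2-\rho)^2/4>-0.158$. This proves~\eqref{eq:goal}.

\medskip
\emph{Case 2: $k\ge1$ or $\nu>7/4$.}
Take $Z$ independent of $(K,X)$ and put $W=\Var(K+X)$. Since $KX\ge0$,
\[
\Var X\le\Cov(X,K+X)+kx\le\frac1{10}\Var X+\frac52W+kx .
\]
Hence $\frac13\Var X\le W+0.371\,kx$. The right side of~\eqref{eq:liquid} is $\alpha_0(\nu^2+W+k)$, and $\alpha_0>1.138$. So it suffices to show
\[
f(1-f)+0.371\,kx\le0.138\,(\nu^2+k).
\]
If $k\ge1$, this follows from $f(1-f)\le1/4<0.121+0.138$ and
\[
0.138\,\nu^2-0.371\,kx=0.138\,k^2-0.095\,kx+0.138\,x^2\ge0.121\,k^2 .
\]
If $k<1$ and $\nu>7/4$, then $0.862+0.371\,\nu\le0.864\,\nu$, and
\begin{align*}
k(1-k)+0.371\,k(\nu-k)-0.138\,k&=(0.862+0.371\,\nu)k-1.371\,k^2\\
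&\le\frac{(0.864\,\nu)^2}{4\cdot1.371}<0.138\,\nu^2 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:ratio}
$R\le\alpha\Lambda$.
\end{lemma}

\begin{proof}
Suppose first that $\bar\ell\le\gamma/8$, so the last term of $R$ is $V$. Expanding gives
\[
\Lambda=\mu^2+\gamma^2\Var K+2\gamma\Cov(K,L)+V+\gamma^2\bar k+\bar\ell .
\]
Since $K$ is an integer, $\Var K\ge f(1-f)$ and $\Lambda\ge\gamma^2\,\E[K^2+K]\ge2\gamma^2\bar k$. Also $\kappa\le0$ and $\Cov(K,L)\ge-\bar k\bar\ell$. Therefore
\[
R\le\Lambda+2\gamma\bar k\bar\ell\le\Lambda+\frac{\gamma^2\bar k}{4}\le\frac98\Lambda\le\alpha\Lambda .
\]

Now suppose that $\bar\ell>\gamma/8$. Apply Lemma~\ref{lem:liquid} with $X=L/\gamma$ and multiply by $\gamma^2$. The minimality of $\kappa$ gives
\[
\mu^2+\gamma^2f(1-f)+\gamma^2\bar k+\bar\ell+\frac23\kappa+\frac V3\le\alpha_0\Lambda .
\]
The rest of $R$ is
\[
\frac{4\eta V}{3(3-\eta)}+\frac{\beta}{3-\eta}
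\le\frac{2V}{\gamma}+\frac{\gamma}{24}
\le\frac3\gamma\bigl(V+\bar\ell^{\,2}\bigr)\le\frac3\gamma\Lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}(c)]
The function $\Delta_i(z,\cdot)$ is affine and $\E\zeta_i(L_i)=f_i$. So
\[
\langle\lambda,y\rangle=\sum_i a_i\bigl(\alpha\Lambda_i-\E_{L_i}\Gamma_i(z_i,\ell_i;L_i)\bigr)+\sum_i\Delta_i(z,f_i).
\]
Redrawing coin $i$ with mean $f_i$ does not change the distribution of $z$, so $\E\,\Delta_i(z,f_i)=0$. Lemma~\ref{lem:cancel} holds for every $\ell$, and in particular for the one chosen as a function of $z$. With Lemma~\ref{lem:ratio} it gives
\[
\E\,\langle\lambda,y\rangle\ge\sum_i a_i(\alpha\Lambda_i-R_i)+\E\sum_i a_i\,c(b_i+z_i,\ell_i)\ge\E\,G(b+z)=F(y).\qedhere
\]
\end{proof}

\subsection{Finding a Good Fractional Solution}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound the penalties. Let $W_i\ge1$ be the total weight of the jobs eligible on machine $i$. Each of them has $s_iw_j^2\le U$, so $a_iW_i^2\le n^2U$. The quantities $\mu,|v|,|d|$ are at most $W_i$. If $f_i>0$, a large job is eligible on $i$, and so $|u|,|u'|\le\gamma\le W_i$. If $f_i=0$, then $z_i=0$ and $\zeta_i\equiv0$, so $u=u'=0$ and the term $\Delta_i$ in~\eqref{eq:penalty} vanishes.

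Thus every entry of $\lambda$ is $O(mn^2U)$ in absolute value. There are at most $m(n+1)^2$ entries, so a bound $D=\mathrm{poly}(m,n)\cdot U$ holds for both $\|\lambda^t\|_2$ and $\|\hat\lambda^t\|_2$.

Step 1(a) is the follow-the-regularized-leader rule. Its standard guarantee~\cite[Theorem 2.11]{Sha} is the following. Let the regularizer $r$ be nonnegative and $\sigma$-strongly convex, and let the linear losses have norm at most $D$. Then, for every sequence of losses, the regret against a point $y^*$ after $T$ rounds is at most $r(y^*)+TD^2/\sigma$. Here $r(y^*)=qDm$ and $\sigma=2qD$, so
\[
\frac1T\sum_t\langle\hat\lambda^t,y^t-y^*\rangle\le\frac Dq\le\frac{\eps U}{4}.
\]
Rounding $\lambda^t$ changes its inner product with any point of $P$ by at most $\eps U/8$. By Theorem~\ref{thm:tech}(b), for every outcome of the coins,
\[
\frac1T\sum_t\langle\lambda^t,y^t\rangle\le\alpha\,\OPT+\frac{\eps U}{2}\le(\alpha+\eps)\OPT .
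\]
The point $y^t$ is fixed before the coins of round $t$ are drawn. So part (c) gives $\frac1T\sum_t\E F(y^t)\le(\alpha+\eps)\OPT$. By part (a), this bounds the expected cost of the output.

Finally, $T$ is polynomial. Each round solves $O(m)$ flow problems and one convex quadratic program, which takes polynomial time~\cite{KTK}. Rounding the penalties keeps the bit lengths polynomial over all rounds.
\end{proof}

\section{Integrality Gap Lower Bound}\label{sec:gap}

The example exploits the following weakness of the LP. One machine may take all of a set of small jobs or none of them, while the only other machine eligible for those jobs claims a constant load.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix a positive integer $r$. There are machines $A_1,\dots,A_6$ with $a_i=1$ and $B_1,\dots,B_6$ with $a_i=8$. One large job, of weight $\gamma=66r$, is eligible on all the $A_i$. For each $i$ there are $30r$ small jobs eligible only on $A_i$ and $B_i$.

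In the fractional solution, $A_i$ runs the large job alone with probability $1/6$. Otherwise it runs all of its small jobs. Machine $B_i$ runs a uniformly random set of $5r$ of its small jobs. Every job is covered with total probability $1$, and the cost is
\[
2(66r)^2+5\bigl((30r)^2+30r\bigr)+48\bigl((5r)^2+5r\bigr)=14412r^2+390r .
\]

In a schedule, one pair $(A_i,B_i)$ has total weight $96r$ and the other five have total weight $30r$. Splitting weight $S$ as $x+x'$ within a pair gives $x^2+8x'^2\ge\frac89S^2$. The large job also contributes $\gamma^2$ through the term $\sum_jw_j^2$. So every schedule costs at least
\[
(66r)^2+\frac89\bigl((96r)^2+5(30r)^2\bigr)=16548r^2 .
\]
As $r\to\infty$, the ratio tends to $16548/14412=1379/1201$.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

We use H\aa stad's theorem~\cite{Has}. Consider systems of linear equations modulo $2$ with three distinct variables in each equation. For every $\delta>0$, it is NP-hard to distinguish systems in which a $1-\delta$ fraction of the equations can be satisfied from those in which at most a $1/2+\delta$ fraction can.

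\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We first make the system regular in the usual way. Replace each variable $x$ that occurs $d_x$ times by $d_x$ copies. Replace an equation on $x,x',x''$ by all its versions on triples of copies, each with weight $1/(d_xd_{x'}d_{x''})$. The optimal satisfied fraction does not change: from an assignment to the copies, pick a random copy of each variable independently.

Let the new system have $N_0$ variables and $M_0$ equations, with weights $\omega_e$. The equations containing any given variable have total weight $1$, so $\sum_e\omega_e=N_0/3$. Choose an integer $N\ge\max(M_0/\delta,\gamma_0)$ of polynomial size, and put $\gamma=2N$.

For each variable $x$ create two machines $(x,0)$ and $(x,1)$, with $s_i=1$, and one large job eligible on both. Call a machine \emph{free} if it has no large job. A placement of the large jobs encodes the assignment in which $x=\xi$ when $(x,\xi)$ is free.

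For each equation $e$, and each of the four assignments $\xi$ to its variables that violate it, create a group of $3\lceil\omega_eN/4\rceil$ small jobs. They are eligible on the three machines $(x,1-\xi_x)$. The group has no free eligible machine exactly when the encoded assignment agrees with $\xi$.

\emph{Completeness.} Encode an assignment that satisfies a $1-\delta$ fraction of the weight. For a satisfied equation, three groups have one free eligible machine each, and these machines are distinct. The fourth group is eligible on all three. Split each group evenly among its free eligible machines. Each of the three then receives $4\lceil\omega_eN/4\rceil$ jobs, so every free machine has total load at most $(1+4\delta)N$. The cost so far is at most
\[
N_0\Bigl(\gamma^2+\frac{N^2}{2}\Bigr)+O(\delta N_0N^2)=\Bigl(\frac92+O(\delta)\Bigr)N_0N^2 .
\]
The violated equations contribute $O(\delta N_0N)$ further small jobs, which we append to arbitrary eligible machines. The total weight eligible on any machine is $O(N)$, so each of them finishes by time $O(N)$. The total cost is still $(\frac92+O(\delta))N_0N^2$.

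\emph{Soundness.} Suppose that every assignment violates at least a $1/2-\delta$ fraction of the weight. Take any schedule, and let $\theta N_0N$ be the number of small jobs on machines that are not free. Each violated equation forces a whole group onto such machines, so
\[
\theta\ge\frac34\cdot\frac13\Bigl(\frac12-\delta\Bigr)=\frac18-\frac\delta4 .
\]
There are at least $N_0N$ small jobs in total. Apply convexity separately to the $N_0$ free machines and to the other $N_0$, and add the term $\gamma^2/2$ for each large job. The cost is at least
\[
\frac{N_0N^2}{2}\Bigl((2+\theta)^2+(1-\theta)_+^2+4\Bigr).
\]
This expression increases with $\theta\ge0$, so it is at least $(\frac{297}{64}-O(\delta))N_0N^2$.

As $\delta\to0$, the ratio of the two bounds tends to $\frac{297}{64}\big/\frac92=\frac{33}{32}$.
\end{proof}

\end{document}
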